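\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}\def\cQ{\mathcal{Q}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}
\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\bN{\mathbb{N}}
\def\fa{\mathfrak{a}}\def\eps{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\def\EB{E_N^{\rm Bog}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the third order expansion of the \\ ground state energy in the Gross-Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

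\begin{document}
\maketitle

\begin{abstract}
Caraci, Olgiati, Saint Aubin and Schlein determined the ground state energy of $N$ bosons on the unit torus, in the Gross-Pitaevskii regime, up to and including the term of order $(\log N)/N$. We give a short proof of their expansion, with the smaller error $\cO(1/N)$. It consists of completing two squares, and it needs no cubic transformation and no a-priori moment bounds. The only many-body result used as input is Bose-Einstein condensation of the ground state, without a rate.
\end{abstract}

\section{Introduction}

Let $\Lambda \simeq [-1/2,1/2]^3$ be the unit torus. A gas of $N$ bosons on $\Lambda$ in the Gross-Pitaevskii regime is described by the operator
\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}^N V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx),
\end{equation}
on the space $L^2_s(\Lambda^N)$ of symmetric wave functions. The potential $V\in L^3(\bR^3)$ is non-negative and radial, and it has compact support. Let $f$ solve $(-\Delta+V/2)f=0$ on $\bR^3$, with $f\to1$ at infinity. The scattering length $\fa$ is the number for which $f(x)=1-\fa/|x|$ when $|x|$ is large. We recall (see \cite[Appendix C]{LSSY}) that $f$ is radial and that
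\begin{equation}\label{eq:scat}
0\le f\le1,\qquad 1-f=\frac1{8\pi|\cdot|}*(Vf),\qquad \int_{\bR^3}Vf=8\pi\fa .
\end{equation}

By \cite{Dy,LY,LSY}, the ground state energy of \eqref{eq:ham} is $E_N=4\pi\fa N+o(N)$. Lieb and Seiringer \cite{LS} proved that the normalized ground state $\psi_N$ is condensed. On the torus, this means that
\begin{equation}\label{eq:BEC}
\lim_{N\to\infty}N^{-1}\la\psi_N,\cN_+\psi_N\ra=0,
\end{equation}
where $\cN_+$ counts the particles with momentum in $\Lambda_+^*=2\pi\bZ^3\setminus\{0\}$; see \cite[Theorem 5.1]{LSSY}, or \cite[Theorem 1.1]{BBCS4} for a stronger statement. Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS} then confirmed Bogoliubov's prediction $E_N=\EB+o(1)$, where
\begin{equation}\label{eq:EB}
\EB=4\pi\fa(N-1)+e_\Lambda\fa^2-\frac12\sum_{p\in\Lambda_+^*}\Big[p^2+8\pi\fa-\sqrt{|p|^4+16\pi\fa p^2}-\frac{(8\pi\fa)^2}{2p^2}\Big]
\end{equation}
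and (see Remark 2 below)
\begin{equation}\label{eq:eL}
e_\Lambda=2-\lim_{M\to\infty}\sum_{\substack{n\in\bZ^3\setminus\{0\}:\\|n_1|,|n_2|,|n_3|\le M}}\frac{4\cos|n|}{n^2}.
\end{equation}
Shorter proofs of the second order expansion were found in \cite{HST,B}. Brooks \cite{B} also obtained an upper bound with an error of order $(\log N)/N$.

In the thermodynamic limit at density $\rho$, the energy per particle is expected to be
\[
4\pi\fa\rho\Big[1+\frac{128}{15\sqrt\pi}(\rho\fa^3)^{1/2}+8\Big(\frac{4\pi}3-\sqrt3\Big)\rho\fa^3\log(\rho\fa^3)+\dots\Big].
\]
The second term was predicted in \cite{LHY} and established in \cite{YY,FS1,FS2}. The third was predicted in \cite{W,HP,Sa}, and it is known as an upper bound \cite{BOSS}; see also \cite{BOS}. Its counterpart for \eqref{eq:ham} was derived by Caraci, Olgiati, Saint Aubin and Schlein \cite{COSS}. To our knowledge, theirs is the only available proof. The purpose of this paper is to give a simpler one.

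\begin{theorem}\label{thm:main}
Suppose that $0\le V\in L^3(\bR^3)$ is radial and has compact support. Then, as $N\to\infty$,
\begin{equation}\label{eq:main}
E_N=\EB-64\pi\Big(\frac{4\pi}3-\sqrt3\Big)\fa^4\,\frac{\log N}N+\cO(N^{-1}).
\end{equation}
\end{theorem}

{\it Remarks.}
\begin{itemize}
\item[1)] This is \cite[Theorem 1.1]{COSS}, where the error is $\cO((\log N)^{1/2}/N)$. It is remarked there that a longer argument would give $\cO(N^{-1})$.

\item[2)] In \cite{COSS}, formula \eqref{eq:eL} is printed without the factor $4$. We regard this as a misprint; it does not affect the third order term. The constant is derived in full in Section \ref{sec:quad} and Appendix \ref{app:eL}. With the factor $4$, it agrees with the finite volume expansion in \cite{BDS}.

\item[3)] The proof in \cite{COSS} conjugates the Hamiltonian with a generalized Bogoliubov transformation, whose action is not explicit, and then with the exponential of a cubic operator. The resulting commutators are controlled through a-priori bounds on the energy times powers of $\cN_+$, which rest on \cite{BBCS,BBCS4}. None of these steps occurs here. We use one standard Bogoliubov transformation, and we complete one square in the potential energy and one in the kinetic energy. From the literature on the many-body problem we take only \eqref{eq:BEC}. In particular, the second order expansion is proved again, not assumed.

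\item[4)] Several ingredients are borrowed. The first square is a version of the positive term $\cQ_4^{\rm ren}$ of \cite{BFS,FS1}; see \cite{FGJMO} for the torus. Cancelling the leftover quadratic term against the cubic term by means of the quasi-particle energy is also an idea of \cite{FS1}, carried out there with momentum cutoffs and to second order. Brooks \cite{B} showed that such algebraic arguments can be run without cutoffs, and we follow him in combining \eqref{eq:BEC} with a localization to $\cN_+\le\delta N$. Our trial state comes from Wu's perturbation theory \cite{W}. Its kernel is essentially that of \cite{COSS}, and it is discussed heuristically, with the same Bogoliubov coefficients, in the introduction of \cite{BOSS}.

\item[5)] What we add is a way to make these tools accurate to order $1/N$. The second square, \eqref{eq:Q}, treats the vacuum component of the state exactly, so that crude bounds suffice for the other components. A single estimate, \eqref{eq:Gbd}, serves for both the upper and the lower bound. Finally, the second square absorbs its own error terms, and this replaces the a-priori bounds.
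\end{itemize}

\section{Quasi-particles and proof of Theorem \ref{thm:main}}

We may assume $V\ne0$, so that $\fa>0$, and we always take $N$ large. Unless stated otherwise, constants depend only on $V$. Momenta are summed over $\Lambda_+^*$, and terms in which a momentum index vanishes are omitted. We write $\check u(x)=\sum_pu_pe^{ip\cdot x}$ and $\la X\ra_\xi=\la\xi,X\xi\ra$. The symbol $\iint$ denotes integration over $(x,y)\in\Lambda^2$, with functions of one variable evaluated at $x-y$.

Let $\cF$ be the bosonic Fock space over the orthogonal complement of the constants in $L^2(\Lambda)$, with annihilation operators $a_p$, $p\in\Lambda_+^*$. We set
\[
\cN_+=\sum_pa_p^*a_p,\qquad\cK=\sum_pp^2a_p^*a_p,\qquad a_x=\sum_pe^{ip\cdot x}a_p,\qquad S_{xy}=a_x+a_y .
\]
Since the zero mode is absent, every real, even $u\in L^1(\Lambda)$ satisfies
\begin{equation}\label{eq:S}
\iint u\,S_{xy}=0,\qquad\frac12\iint u\,S_{xy}^*S_{xy}=\sum_p\Big[\int u(z)(1+\cos p\cdot z)\,dz\Big]a_p^*a_p\le2\|u\|_1\,\cN_+ .
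\end{equation}
All quadratic forms will be considered on the space $\cD$ of vectors $\xi \in \cF$ with $\la(\cK+1)(\cN_++1)^j\ra_\xi<\infty$ for every $j$. We denote by $\cF^{\le M}$ the spectral subspace $\cN_+\le M$.

Removing all particles with zero momentum defines a unitary map $U_N:L^2_s(\Lambda^N)\to\cF^{\le N}$, introduced in \cite{LNSS}. It satisfies $U_{N-1}a_pU_N^*=a_p$ for $p\ne0$, and $U_{N-1}a_0U_N^*=(N-\cN_+)^{1/2}$, where $a_0$ annihilates a particle with zero momentum. The annihilation of two particles at $x$ and $y$ thus becomes
\[
A_{xy}=\nu_0\nu_1+\nu_1S_{xy}+a_xa_y,\qquad\nu_j=(N-j-\cN_+)_+^{1/2}.
\]
Hence $U_N$ maps the form domain of $H_N$ onto $\cD\cap\cF^{\le N}$, and $\la H_N\ra_\psi=\cL(U_N\psi)$ with
\begin{equation}\label{eq:L}
\cL(\xi)=\la\cK\ra_\xi+\frac12\iint V_N\|A_{xy}\xi\|^2 .
\end{equation}
We use \eqref{eq:L} to define $\cL$ on all of $\cD$. The operator $A_{xy}$ maps $\cF^{\le N}$ into $\cF^{\le N-2}$, and $(\cF^{\le N})^\perp$ into $(\cF^{\le N-2})^\perp$. Moreover $0\le E_N\le CN$, as the constant wave function shows. Therefore
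\begin{equation}\label{eq:var}
\cL(\xi)\ge E_N\|{\bf1}(\cN_+\le N)\xi\|^2\ge E_N\|\xi\|^2-CN^{-1}\la\cN_+^2\ra_\xi\qquad\text{for all }\xi\in\cD .
\end{equation}

Next, we define on $\Lambda$ the non-negative functions $\omega(x)=1-f(Nx)$ and $g=NV_N(1-\omega)$. We let $g_p=\int g(x)e^{-ip\cdot x}dx$, so that $g_0=8\pi\fa$. For $p\in\Lambda_+^*$ we put
\[
w_p=\frac{g_p}{2p^2},\quad\eps_p=p^2\sqrt{1+4w_p},\quad\mu_p=-\frac14\log(1+4w_p),\quad\gamma_p=\cosh\mu_p,\quad\sigma_p=\sinh\mu_p .
\]
We also need the Green function $G(x)=\sum_pe^{ip\cdot x}/p^2$ of the torus. Its regular part $h(x)=G(x)-1/(4\pi|x|)$ solves $\Delta h=1$ for $|x|<1$, so it is smooth there. In Appendix \ref{app:eL} we check that
\begin{equation}\label{eq:eh}
e_\Lambda=-16\pi^2h(0).
\end{equation}

\begin{lemma}\label{lm:coef}
\begin{itemize}
\item[(i)] The coefficients $g_p$ are real and even in $p$, and
\[
|g_p|\le C\min\{1,N/|p|\},\qquad|g_p-g_q|\le C|p+q|/N,\qquad|g_p-g_0|\le C\min\{1,p^2/N^2\}.
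\]
\item[(ii)] We have $w_p\ge-1/8$ and, for some $\kappa>0$,
\[
|\sigma_p|+|\gamma_p-1|\le C|w_p|,\qquad|\sigma_p+w_p|\le C|p|^{-4},\qquad\kappa-Cp^2/N^2\le\eps_p-p^2\le C .
\]
Moreover, $\sum_pp^2\sigma_p^2\le C\sum_pg_p^2/p^2\le CN$ and $\sum_p|p|\sigma_p^2\le C\log N$.
\item[(iii)] Uniformly on $\supp V_N$, we have $\check w=N\omega+\cO(1)$ and $\check\sigma=-N\omega+\cO(1)$. Furthermore,
\begin{equation}\label{eq:gw}
\sum_pg_pw_p=N\int g\omega-2e_\Lambda\fa^2+\cO(N^{-1}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We have $g_p=\widehat{Vf}(p/N)$, where
\[
\widehat{Vf}(k)=\int_{\bR^3} V(x)f(x)\frac{\sin(|k||x|)}{|k||x|}\,dx .
\]
This function is even, it is bounded together with its derivatives, and it is $\cO(1/|k|)$ because $Vf/|x|$ is integrable. This gives (i). In particular, there is $c>0$ with $g_p\ge g_0/2$ for $|p|\le cN$, while $|w_p|\le CN^{-2}$ for $|p|>cN$. Part (ii) follows from this, by Taylor expansion in $w_p$ and from $\eps_p-p^2=2g_p/(1+\sqrt{1+4w_p})$.

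Since $g\in L^2$, the sequences $w$ and $\sigma$ are summable. On $\supp V_N$, \eqref{eq:scat} gives
\[
\check w=\tfrac12G*g=N\omega+\tfrac12h*g=N\omega+4\pi\fa\,h(0)+\cO(N^{-1}).
\]
Integration against $g$ yields \eqref{eq:gw}. Finally, $|\check\sigma+\check w|\le C$ by (ii).
\end{proof}

The quasi-particles are described by the operators
\[
c_p=\gamma_pa_p-\sigma_pa_{-p}^*=e^Ba_pe^{-B},\qquad B=\frac12\sum_p\mu_p(a_p^*a_{-p}^*-a_pa_{-p}).
\]
They satisfy the canonical commutation relations, and $a_p=\gamma_pc_p+\sigma_pc_{-p}^*$. We denote by $\Omega$ their normalized vacuum, so that $c_p\Omega=0$. We define $\cN_c,\cK_c,c_x$ like $\cN_+,\cK,a_x$, with $c_p$ in place of $a_p$. Since $\|\mu\|_2\le C$, we have $\pm[(\cN_++1)^j,B]\le C_j(\cN_++1)^j$, and Gronwall's lemma gives the standard bounds
\begin{equation}\label{eq:NN}
C_j^{-1}(\cN_++1)^j\le(\cN_c+1)^j\le C_j(\cN_++1)^j,\qquad j\in\bN .
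\end{equation}
We will often use them without comment. Together with $\sum_pp^2\sigma_p^2<\infty$, they show that $\cD$ can equally be defined in terms of $\cK_c$ and $\cN_c$.

The third order term will come from the quadratic form
\[
\cT(\xi)=\la\cK_c+\cM\ra_\xi+2\re\la\xi,\cC\xi\ra,
\]
where
\begin{equation}\label{eq:MC}
\cM=\frac12\iint g\omega\,S_{xy}^*S_{xy},\qquad\cC=\frac1{2\sqrt N}\iint g\,c_x^*c_y^*S_{xy}=\frac1{\sqrt N}\sum_{p,q}g_p\,c_p^*c_q^*a_{p+q}.
\end{equation}
Notice that $0\le\cM\le C\cN_+$, by \eqref{eq:S}. The reduction to $\cT$ is the content of the next theorem, which is proved in Section \ref{sec:quad}.

\begin{theorem}\label{thm:quad}
For $\xi\in\cD$, we have
\[
\cL(\xi)=\EB\|\xi\|^2+\sum_p(\eps_p-p^2)\|c_p\xi\|^2+\cT(\xi)+\cR(\xi)+\cE(\xi),
\]
where, for every $0<\theta\le1$,
\begin{align}
|\cE(\xi)|&\le\theta\la\cN_c\ra_\xi+\frac C{\theta N}\la(\cN_c+1)^2\ra_\xi,\label{eq:Ebd}\\
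0\le\cR(\xi)&\le\iint V_N\big\|(c_xc_y+\sqrt N\omega S_{xy})\xi\big\|^2+\frac CN\la(\cN_c+1)^3\ra_\xi.\label{eq:Rbd}
\end{align}
\end{theorem}

The vector $\cC\Omega$ contains exactly three quasi-particles. Perturbation theory for $\cT$ suggests the definitions
\[
\Phi=-\cK_c^{-1}\cC\Omega,\qquad W_N=\la\cM\ra_\Omega-\la\cK_c\ra_\Phi .
\]
The following properties of $\Phi$ and $W_N$ are shown in Section \ref{sec:three}.

\begin{prop}\label{prop:three}
We have $\|\Phi\|^2\le C/N$ and $\la\cK_c\ra_\Phi\le C$. The vectors $\Gamma_{xy}=c_xc_y\Phi+\sqrt N\omega(x-y)S_{xy}\Omega$ satisfy
\begin{equation}\label{eq:Gbd}
\|\Gamma_{xy}\|\le C\qquad\text{for }x-y\in\supp V_N .
\end{equation}
Moreover,
\begin{equation}\label{eq:WN}
W_N=-64\pi\Big(\frac{4\pi}3-\sqrt3\Big)\fa^4\,\frac{\log N}N+\cO(N^{-1}).
\end{equation}
\end{prop}

In Section \ref{sec:cubic} we prove that perturbation theory also gives a lower bound, as long as only a small fraction of the particles is excited.

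\begin{theorem}\label{thm:cubic}
Let $\theta,L>0$. There are $\delta\in(0,1)$ and $C>0$, depending on $\theta$ and $L$, such that
\[
\cT(\xi)+\theta\la\cN_c\ra_\xi\ge W_N+\frac LN\la\cK_c\cN_c\ra_\xi-\frac CN
\]
for all large $N$ and all normalized $\xi\in\cD\cap\cF^{\le\delta N}$.
\end{theorem}

The restriction to $\cF^{\le\delta N}$ is harmless, by the next proposition. Its proof, in Appendix \ref{app:loc}, is the only place where we use \eqref{eq:BEC}.

\begin{prop}\label{prop:loc}
Fix $\delta\in(0,1)$. For all large $N$ there is a normalized $\xi\in\cD\cap\cF^{\le\delta N}$ with $\cL(\xi)\le E_N+C/(\delta^2N)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:WN}, it is enough to show that $|E_N-\EB-W_N|\le C/N$.

{\it Upper bound.} Let $\Psi=\Omega+\Phi$. The operator $\cC$ raises $\cN_c$ by one or by three, $\cM$ preserves the parity of $\cN_c$, and $\la\Phi,\cC\Omega\ra=-\la\cK_c\ra_\Phi$. Hence
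\[
\cT(\Psi)=W_N+\la\cM\ra_\Phi\le W_N+C/N .
\]
Since $\|V_N\|_1\le C/N$, the bounds \eqref{eq:Rbd}, \eqref{eq:Gbd} and \eqref{eq:S} give
\[
\cR(\Psi)\le\iint V_N\big\|\Gamma_{xy}+\sqrt N\omega S_{xy}\Phi\big\|^2+\frac CN\le C\|\Phi\|^2+\frac CN\le\frac CN .
\]
Also $\la\cN_c\ra_\Psi=3\|\Phi\|^2\le C/N$. From \eqref{eq:var} and Theorem \ref{thm:quad} with $\theta=1$, we obtain $(E_N-\EB)\|\Psi\|^2\le W_N+C/N$. The upper bound follows, because $\|\Psi\|^2=1+\cO(N^{-1})$.

{\it Lower bound.} In Theorem \ref{thm:quad} we drop $\cR$ and choose $\theta=\min\{1,\kappa/2\}$, with $\kappa$ from Lemma \ref{lm:coef}. Since $\cK_c$ and $\cN_c^2$ are bounded by $\cK_c\cN_c$, there is $L>0$ such that
\[
\cL(\xi)\ge\EB+\cT(\xi)+\theta\la\cN_c\ra_\xi-\frac LN\la\cK_c\cN_c+1\ra_\xi
\]
for all normalized $\xi\in\cD$. We take $\delta$ from Theorem \ref{thm:cubic} and then $\xi$ from Prop.~\ref{prop:loc}. This gives $E_N\ge\EB+W_N-C/N$.
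\end{proof}

\section{The first square: proof of Theorem \ref{thm:quad}}\label{sec:quad}

We may assume that $\|\xi\|=1$. Let
\[
R_{xy}=A_{xy}-(1-\omega)(N+\sqrt NS_{xy}),\qquad\cR(\xi)=\frac12\iint V_N\|R_{xy}\xi\|^2\ge0 .
\]
We expand the square and use $NV_N(1-\omega)=g$. By the first identity in \eqref{eq:S}, terms with a single factor $S_{xy}$ and no other field vanish. We are left with
\begin{equation}\label{eq:sq1}
\begin{split}
\frac12\iint V_N\|A_{xy}\xi\|^2=\;&\cR(\xi)+g_0\la\nu_0\nu_1\ra_\xi+\re\sum_pg_p\la a_pa_{-p}\ra_\xi+\iint g\,\Big\la S_{xy}\xi,\frac{\nu_1}{\sqrt N}S_{xy}\xi\Big\ra\\
&-\frac12\iint g(1-\omega)\big(N+\|S_{xy}\xi\|^2\big)+\frac1{\sqrt N}\re\iint g\,\la S_{xy}\xi,a_xa_y\xi\ra .
\end{split}
\end{equation}
On all of $\cF$, we have
\begin{equation}\label{eq:nu}
|\nu_1-\sqrt N|\le\frac{\cN_++1}{\sqrt N},\quad|\nu_0\nu_1-N|\le\cN_++1,\quad\big|\nu_0\nu_1-N+\cN_++\tfrac12\big|\le\frac CN(\cN_++1)^2 .
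\end{equation}
(The left side of the last bound equals $(\nu_0-\nu_1)^2/2\le C/N$ if $\cN_+\le N/2$. Otherwise the last bound follows from the second one.) In \eqref{eq:sq1} we can therefore replace $\nu_0\nu_1$ by $N-\cN_+-1/2$ and $\nu_1$ by $\sqrt N$, with an error of at most $CN^{-1}\la(\cN_++1)^2\ra_\xi$. By \eqref{eq:S}, $\frac12\iint g\,S_{xy}^*S_{xy}=\sum_p(g_0+g_p)a_p^*a_p$. Up to this error, $\cL(\xi)$ thus equals
\begin{equation}\label{eq:L2}
4\pi\fa(N-1)+\frac N2\int g\omega+\la\mathbb H+\cM\ra_\xi+\cR(\xi)+\frac1{\sqrt N}\re\iint g\,\la S_{xy}\xi,a_xa_y\xi\ra,
\end{equation}
where
\[
\mathbb H=\sum_p\Big[(p^2+g_p)a_p^*a_p+\frac{g_p}2(a_pa_{-p}+a_p^*a_{-p}^*)\Big]=\sum_p\eps_pc_p^*c_p-\frac12\sum_p(p^2+g_p-\eps_p).
\]
The second equality holds because $\eps_p\cosh2\mu_p=p^2+g_p$ and $\eps_p\sinh2\mu_p=-g_p$.

\medskip

{\it The constant.} Let $\Theta(t)=1+t-\sqrt{1+2t}-t^2/2$. By \eqref{eq:gw},
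\[
\frac N2\int g\omega-\frac12\sum_p(p^2+g_p-\eps_p)=e_\Lambda\fa^2-\frac12\sum_pp^2\,\Theta(g_p/p^2)+\cO(N^{-1}).
\]
We have $|\Theta'(t)|\le Ct^2$ for $t\ge-1/4$. Replacing $g_p$ by $g_0=8\pi\fa$ in the last sum therefore costs at most $C\sum_p|p|^{-4}\min\{1,p^2/N^2\}\le C/N$. Hence the constants in \eqref{eq:L2} add up to $\EB+\cO(N^{-1})$.

\medskip

{\it The cubic term.} Let $\beta_x=a_x-c_x=\sum_pe^{ip\cdot x}\big((\gamma_p-1)c_p+\sigma_pc_{-p}^*\big)$. Then $[c_x,\beta_y]=\check\sigma(x-y)$, so that
\begin{equation}\label{eq:Y}
a_xa_y=c_xc_y+\check\sigma(x-y)+Y_{xy},\qquad Y_{xy}=\beta_xa_y+\beta_yc_x .
\end{equation}
Since $\gamma-1$ and $\sigma$ are bounded in $\ell^2$, we have $\|\beta_x\zeta\|\le C\|(\cN_c+1)^{1/2}\zeta\|$ for every $x$. It follows that
\begin{equation}\label{eq:Ybd}
\iint u\,\|Y_{xy}\zeta\|^2\le C\|u\|_1\|(\cN_c+1)\zeta\|^2\qquad\text{for all }0\le u\in L^1(\Lambda).
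\end{equation}
We insert \eqref{eq:Y} in the last term of \eqref{eq:L2}. The product $c_xc_y$ gives $2\re\la\xi,\cC\xi\ra$, and $\check\sigma$ gives zero by \eqref{eq:S}. The remainder is $N^{-1/2}\re I(\xi,\xi)$, where
\[
I(\zeta,\zeta')=\iint g\,\la S_{xy}\zeta,Y_{xy}\zeta'\ra,\qquad|I(\zeta,\zeta')|\le C\|(\cN_c+1)^{1/2}\zeta\|\,\|(\cN_c+1)\zeta'\| .
\]
Let $\xi_j={\bf1}(\cN_c=j)\xi$. The vector $S_{xy}\xi_0$ contains exactly one quasi-particle, and $Y_{xy}$ changes $\cN_c$ by $0$ or $\pm2$. Consequently,
\[
|I(\xi,\xi)|=|I(\xi-\xi_0,\xi)+I(\xi_0,\xi_1+\xi_3)|\le C\|\cN_c^{1/2}\xi\|\,\|(\cN_c+1)\xi\| .
\]
This proves the decomposition of $\cL$, with an error satisfying \eqref{eq:Ebd}.

\medskip

{\it The bound on $\cR$.} By \eqref{eq:Y},
\[
R_{xy}=c_xc_y+\sqrt N\omega S_{xy}+\Big[Y_{xy}+(\check\sigma+N\omega)+(\nu_0\nu_1-N)+(\nu_1-\sqrt N)S_{xy}\Big].
\]
We estimate the terms in the bracket with \eqref{eq:Ybd}, Lemma \ref{lm:coef}(iii), \eqref{eq:nu} and \eqref{eq:S}. Since $\|V_N\|_1\le C/N$, each of them contributes at most $CN^{-1}\la(\cN_c+1)^3\ra_\xi$. This shows \eqref{eq:Rbd}. \qed

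\section{Proof of Proposition \ref{prop:three}}\label{sec:three}

In this section $p,q,r\in\Lambda_+^*$ always satisfy $p+q+r=0$, and $D=p^2+q^2+r^2$. Symmetrizing the kernel of $\cC\Omega=N^{-1/2}\sum_{p,r}g_p\sigma_r\,c_p^*c_q^*c_r^*\Omega$, we find
\[
\Phi=-\frac1{6\sqrt N}\sum_{p,r}\phi_{pqr}\,c_p^*c_q^*c_r^*\Omega,\qquad\phi_{pqr}=\frac{(g_p+g_q)\sigma_r+(g_q+g_r)\sigma_p+(g_r+g_p)\sigma_q}D .
\]
By Lemma \ref{lm:coef},
\[
\|\Phi\|^2\le\frac CN\sum_{p,r}\frac{g_p^2\sigma_r^2}{|p|^4}\le\frac CN,\qquad\la\cK_c\ra_\Phi\le\frac CN\sum_{p,r}\frac{g_p^2\sigma_r^2}{p^2}\le C .
\]

\subsection{Control of $\Gamma_{xy}$}

We separate the part of $\phi$ that dominates for $|p|\gg|r|$, writing
\[
\phi_{pqr}=(w_p+w_q)\sigma_r+t_{p,r}+t_{q,r},\qquad t_{p,r}=\Big(\frac{g_p}D-w_p\Big)\sigma_r+\frac{(g_q+g_r)\sigma_p}D .
\]
Since $g_p/D-w_p=2w_p\,(q\cdot r)/D$, we have $|t_{p,r}|\le C|w_p|/(|r|\sqrt D)$. For $s\in\{1/4,1/2,3/4\}$, the bound $|g_p|\le C(N/|p|)^s$ now gives
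\begin{equation}\label{eq:t}
\sum_p|t_{p,r}|\le\frac C{|r|}\sum_p\frac{N^s}{|p|^{2+s}(|p|+|r|)}\le\frac C{|r|}\Big(\frac N{|r|}\Big)^s .
\end{equation}
Let $z=x-y\in\supp V_N$. We have
\[
S_{xy}\Omega=\sum_re^{-ir\cdot y}(1+e^{-ir\cdot z})\sigma_r\,c_r^*\Omega,\qquad\Gamma_{xy}=-\frac1{\sqrt N}\sum_re^{-ir\cdot y}\rho_r(z)\,c_r^*\Omega,
\]
with $\rho_r(z)=\sum_p\phi_{pqr}e^{ip\cdot z}-N\omega(z)(1+e^{-ir\cdot z})\sigma_r$. Recalling that $p\ne0,-r$, we compute $\sum_p(w_p+w_q)e^{ip\cdot z}=(1+e^{-ir\cdot z})(\check w(z)-w_r)$. By Lemma \ref{lm:coef}(iii), the large terms in $\rho_r$ cancel:
\begin{equation}\label{eq:rho}
\rho_r(z)=\sum_p(t_{p,r}+t_{q,r})e^{ip\cdot z}+\cO(|\sigma_r|).
\end{equation}
We apply \eqref{eq:t} with $s=1/4$ for $|r|\le N$ and with $s=3/4$ for $|r|>N$. This gives $\sum_r|\rho_r(z)|^2\le CN$, which is \eqref{eq:Gbd}.

\subsection{Evaluation of $W_N$}

From \eqref{eq:MC} we obtain, for every $\xi\in\cD$, the identity
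\begin{equation}\label{eq:MCG}
\la\Omega,\cM\xi\ra+\la\Phi,\cC\xi\ra=\frac1{2\sqrt N}\iint g\,\la\Gamma_{xy},S_{xy}\xi\ra .
\end{equation}
For $\xi=\Omega$ the left side is $W_N$. With \eqref{eq:rho} and the symmetry $p\leftrightarrow q$, it follows that
\begin{equation}\label{eq:WJ}
W_N=-\frac1N\sum_r\sigma_rJ_r+\cO(N^{-1}),\qquad J_r=\sum_p(g_p+g_q)\,t_{p,r}.
\end{equation}
By \eqref{eq:t}, the momenta $|r|>N$ contribute $\cO(N^{-1})$. For $|r|\le N$, we claim that
\begin{equation}\label{eq:J}
J_r=-\frac{g_0^3}{16\pi|r|}\Big(\frac{4\pi}3-\sqrt3\Big)+\cO\Big(\frac{\lambda_r}{|r|}\Big),\qquad\lambda_r=|r|^{-1/2}+(|r|/N)^{1/2}.
\end{equation}
We have $\sigma_r=-(g_0+\cO(\lambda_r))/(2r^2)$, and
\[
\sum_{|r|\le N}\frac1{|r|^3}=\frac{\log N}{2\pi^2}+\cO(1),\qquad\sum_{|r|\le N}\frac{\lambda_r}{|r|^3}\le C,\qquad\frac{g_0^4}{64\pi^3}=64\pi\fa^4 .
\]
Hence \eqref{eq:WJ} and \eqref{eq:J} imply \eqref{eq:WN}.

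To prove \eqref{eq:J}, we first replace the factor $g_p+g_q$ in $J_r$ by $2g_p$. Since $|g_p-g_q|\le C|r|/N$, the error is $\cO(\lambda_r/|r|)$, by \eqref{eq:t} with $s=1/2$. Let $P(p)=p^2+p\cdot r+r^2=D/2$, and define on $\bR^3\setminus\{0\}$
\[
k_1(p)=\frac1{2P(p)}+\frac1{2P(-p)}-\frac1{p^2}=\frac{(p\cdot r)^2-r^2(p^2+r^2)}{p^2P(p)P(-p)},\qquad k_2(p)=\frac{r^2}{p^2P(p)}.
\]
We add to the sum the missing term $p=-r$, which is $\cO(|r|^{-4})$. As in \cite{COSS}, we then symmetrize the first part of $t_{p,r}$ under $p\to-p$. The result is
\begin{equation}\label{eq:J2}
J_r=\frac1{r^2}\sum_{p\in\Lambda_+^*}\Big[g_p^2\,(r^2\sigma_r)\,k_1(p)+g_p(g_{p+r}+g_r)(p^2\sigma_p)\,k_2(p)\Big]+\cO\Big(\frac{\lambda_r}{|r|}\Big).
\end{equation}
Since $P(\pm p)\ge(p^2+r^2)/2$, we have, for $j=1,2$ and $|s|\le1/2$,
\begin{equation}\label{eq:k}
|k_j(p)|+|p||\nabla k_j(p)|\le\frac{Cr^2}{p^2(p^2+r^2)},\qquad\sum_p\frac{|p|^s\,r^2}{p^2(p^2+r^2)}\le C|r|^{1+s}.
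\end{equation}
By Lemma \ref{lm:coef}, the coefficients of $k_1$ and $k_2$ in \eqref{eq:J2} equal $-g_0^3/2$ and $-g_0^3$, up to $\cO(\lambda_p+\lambda_r)$. Here $\lambda_p$ is defined as in \eqref{eq:J}, for all $p$. By \eqref{eq:k}, these errors contribute $\cO(\lambda_r/|r|)$ to $J_r$. The gradient bound in \eqref{eq:k} also shows that $\sum_pk_j(p)=(2\pi)^{-3}\int k_j+\cO(|r|^{1/2})$. Thus
\begin{equation}\label{eq:J3}
J_r=-\frac{g_0^3}{r^2}\int_{\bR^3}\Big(\frac{k_1(p)}2+k_2(p)\Big)\frac{dp}{(2\pi)^3}+\cO\Big(\frac{\lambda_r}{|r|}\Big).
\end{equation}

Now $P(p)=(p+r/2)^2+b^2$ with $b=\sqrt3|r|/2$. The integral of $k_1$ is the limit of $\int_{|p|<M}(1/P(p)-1/p^2)\,dp$ as $M\to\infty$. In the integral of $1/P$ we may center the ball at $-r/2$. Indeed, this exchanges two sets of equal volume $\cO(M^2)$, on which $1/P=M^{-2}+\cO(M^{-3})$. For $k_2$ we pass to position space, where $1/(p^2+b^2)$ becomes $e^{-b|x|}/(4\pi|x|)$. We find
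\begin{align*}
\int k_1(p)\frac{dp}{(2\pi)^3}&=\int\Big(\frac1{p^2+b^2}-\frac1{p^2}\Big)\frac{dp}{(2\pi)^3}=-\frac b{4\pi}=-\frac{\sqrt3\,|r|}{8\pi},\\
\int k_2(p)\frac{dp}{(2\pi)^3}&=r^2\int\frac{e^{-b|x|+ir\cdot x/2}}{(4\pi|x|)^2}\,dx=\frac{|r|}{2\pi}\arctan\frac{|r|}{2b}=\frac{|r|}{12}.
\end{align*}
Inserting these values in \eqref{eq:J3} gives \eqref{eq:J}. \qed

\section{The second square: proof of Theorem \ref{thm:cubic}}\label{sec:cubic}

\subsection{Control of the subtracted term}

We write the cubic operator as
\[
\cC=\sum_pp^2c_p^*d_p,\qquad d_p=\frac{g_p}{\sqrt N\,p^2}\sum_qc_q^*a_{p+q}.
\]
Completing the square with $\cK_c$ forces us to subtract $\sum_pp^2d_p^*d_p$. This term is compensated by $\cM$.

\begin{lemma}\label{lm:d}
For every $\xi\in\cD$,
\[
\sum_pp^2\|d_p\xi\|^2\le\la\cM\ra_\xi+\frac CN\la\cK_c\cN_c+\log N\ra_\xi .
\]
\end{lemma}

\begin{proof}
From $c_qc_{q'}^*=\delta_{q,q'}+c_{q'}^*c_q$, we obtain
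\begin{equation}\label{eq:dd}
\sum_pp^2\|d_p\xi\|^2\le\frac2N\sum_pg_pw_p\,\la\cN_+\ra_\xi+\frac CN\sum_{p,q,q'}\frac1{p^2}\|c_{q'}a_{p+q}\xi\|\,\|c_qa_{p+q'}\xi\| .
\end{equation}
By \eqref{eq:gw}, the first term is at most $(2\int g\omega+C/N)\la\cN_+\ra_\xi$. Since $|z|\le C/N$ on $\supp g$, it follows from \eqref{eq:S} that
\[
\Big(2\int g\omega\Big)\cN_+-\cM\le CN^{-2}\cK\le CN^{-2}(\cK_c+N).
\]
In the last step we used $a_p=\gamma_pc_p+\sigma_pc_{-p}^*$ and $\sum_pp^2\sigma_p^2\le CN$. The first term in \eqref{eq:dd} therefore satisfies the claimed bound.

To the second term we apply the Cauchy-Schwarz inequality with the weight $|q'|/|q|$. Since $\sum_{p+q=k}|p|^{-2}|q|^{-2}\le C/|k|$ and $c_{q'}a_k=a_kc_{q'}+\sigma_k\delta_{q',-k}$, it is at most
\[
\frac CN\sum_{k,q'}\frac{|q'|^2}{|k|}\|c_{q'}a_k\xi\|^2\le\frac CN\sum_{q'}|q'|^2\|\cN_+^{1/2}c_{q'}\xi\|^2+\frac CN\sum_k|k|\sigma_k^2\,\|\xi\|^2 .
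\]
We conclude with \eqref{eq:NN} and Lemma \ref{lm:coef}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubic}}

Let $\xi\in\cD\cap\cF^{\le\delta N}$ be normalized, with $\delta N\ge1$. Until the last step, constants do not depend on $\delta,\theta,L$. We set $n=\la\cN_c\ra_\xi$ and $m=\la\cK_c\cN_c\ra_\xi$. After multiplying by a phase, we can write $\xi=\alpha\Omega+\xi^\perp$ with $0\le\alpha\le1$ and $\xi^\perp\perp\Omega$. Then $\la\cN_c+1\ra_{\xi^\perp}\le2n$. We consider the square
\begin{equation}\label{eq:Q}
\cQ=\sum_pp^2\|\zeta_p\|^2,\qquad\zeta_p=c_p(\xi-\alpha\Phi)+d_p\xi^\perp .
\end{equation}
Since $\cK_c\Phi=-\cC\Omega$, expanding it gives
\[
\cQ=\la\cK_c\ra_\xi+2\re\la\xi,\cC\xi\ra+\alpha^2\la\cK_c\ra_\Phi-2\alpha\re\la\Phi,\cC\xi^\perp\ra+\sum_pp^2\|d_p\xi^\perp\|^2 .
\]
Equivalently,
\[
\cT(\xi)=\cQ+\alpha^2W_N+2\alpha\re\Big[\la\Omega,\cM\xi^\perp\ra+\la\Phi,\cC\xi^\perp\ra\Big]+\Big[\la\cM\ra_{\xi^\perp}-\sum_pp^2\|d_p\xi^\perp\|^2\Big].
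\]
By \eqref{eq:WN}, $W_N$ is negative for large $N$, and so $\alpha^2W_N\ge W_N$. By \eqref{eq:MCG}, \eqref{eq:Gbd} and \eqref{eq:S}, the first bracket is $\cO(\sqrt{n/N})$. For the second bracket we use Lemma \ref{lm:d}. Hence
\begin{equation}\label{eq:Tlow}
\cT(\xi)\ge\cQ+W_N-C\sqrt{n/N}-\frac CN(m+n\log N).
\end{equation}

It remains to bound $m$ in terms of $\cQ$ and $n$. The vectors $c_p\xi$ lie in the range of the projection $\Pi={\bf1}(\cN_+\le\delta N+1)$. By \eqref{eq:NN}, this implies
\begin{equation}\label{eq:small}
\begin{split}
\la\cN_c^2\ra_\xi&=\sum_p\|(\cN_c+1)^{1/2}c_p\xi\|^2\le C\delta Nn,\\
\la\cK_c\cN_c^2\ra_\xi&=\sum_pp^2\|(\cN_c+1)c_p\xi\|^2\le C\delta Nm .
\end{split}
\end{equation}
It also allows us to write $c_p\xi=\Pi(\zeta_p+\alpha c_p\Phi-d_p\xi^\perp)$. With $\la\cK_c\ra_\Phi\le C$, we get
\[
m\le C\sum_pp^2\|(\cN_++1)^{1/2}c_p\xi\|^2\le C\delta N\cQ+C+C\sum_pp^2\|(\cN_c+1)^{1/2}d_p\xi^\perp\|^2 .
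\]
The operator $d_p$ raises $\cN_c$ by $0$ or $2$. We apply Lemma \ref{lm:d} and $\cM\le C(\cN_c+1)$ to each $\xi_j={\bf1}(\cN_c=j)\xi$ with $j\ge1$. This bounds the last sum by
\[
2\sum_{j\ge1}(j+3)\sum_pp^2\|d_p\xi_j\|^2\le C\la\cN_c^2\ra_\xi+\frac CN\la\cK_c\cN_c^2\ra_\xi .
\]
With \eqref{eq:small}, we arrive at $m\le C\delta N(\cQ+n)+C\delta m+C$. Since $m$ is finite, it follows for small $\delta$ that
\begin{equation}\label{eq:m}
m/N\le C\delta(\cQ+n)+C/N .
\end{equation}

For large $N$, we have $C\sqrt{n/N}+Cn(\log N)/N\le\theta n/2+C/(\theta N)$. By \eqref{eq:Tlow},
\[
\cT(\xi)+\theta n-\frac LNm\ge W_N+\cQ+\frac\theta2n-\frac{C+L}Nm-\frac C{\theta N}.
\]
The theorem now follows from \eqref{eq:m}, if we choose $\delta$ small enough in terms of $\theta$ and $L$. \qed

\appendix

\section{Localization: proof of Proposition \ref{prop:loc}}\label{app:loc}

We use the localization method of \cite{LSo,LNSS}. Let $\zeta=U_N\psi_N$ and $\zeta^{(j)}={\bf1}(\cN_+=j)\zeta$. We set $\chi(t)=(1-t/(\delta N))_+$ and $\xi=\chi(\cN_+)\zeta\in\cD\cap\cF^{\le\delta N}$. By \eqref{eq:BEC},
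\[
\|\xi\|\ge\la\zeta,\xi\ra\ge1-\la\cN_+\ra_\zeta/(\delta N)\ge1/2
\]
for large $N$. We test the eigenvalue equation for $\zeta$ against $\chi(\cN_+)^2\zeta$. Since $\cK$ commutes with $\cN_+$, we obtain
\[
\cL(\xi)-E_N\|\xi\|^2=-\frac14\sum_{i,j}(\chi(i)-\chi(j))^2\iint V_N\la A_{xy}\zeta^{(i)},A_{xy}\zeta^{(j)}\ra .
\]
Only terms with $|i-j|\le2$ are non-zero. The right side is therefore at most $C(\delta N)^{-2}\sum_j\iint V_N\|A_{xy}\zeta^{(j)}\|^2$. For $\eta\in\cF^{\le N}$, \eqref{eq:S} gives $\iint V_N\|(A_{xy}-a_xa_y)\eta\|^2\le CN\|\eta\|^2$. Using this bound twice, we find
\[
\sum_j\iint V_N\|A_{xy}\zeta^{(j)}\|^2\le CN+2\iint V_N\|a_xa_y\zeta\|^2\le CN+8E_N\le CN .
\]
The vector $\xi/\|\xi\|$ thus has the required properties. \qed

\section{The constant $e_\Lambda$: proof of \eqref{eq:eh}}\label{app:eL}

Let $\ell=1/(2\pi)$. On $\Lambda$, consider
\[
u(x)=G(x)-\frac{{\bf1}(|x|<\ell)}{4\pi|x|}=h(x)+\frac{{\bf1}(|x|\ge\ell)}{4\pi|x|}.
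\]
The subtracted function has Fourier transform $(1-\cos(\ell|p|))/p^2$. Hence the Fourier coefficient of $u$ at $p=2\pi n$ is $\cos|n|/(4\pi^2n^2)$ for $n\ne0$, and it is $-1/(8\pi^2)$ for $n=0$. With the Dirichlet kernel $D_M(t)=\sin((2M+1)\pi t)/\sin(\pi t)$, this gives
\[
2-\sum_{\substack{n\in\bZ^3\setminus\{0\}:\\|n_1|,|n_2|,|n_3|\le M}}\frac{4\cos|n|}{n^2}=-16\pi^2\int_\Lambda u(x)D_M(x_1)D_M(x_2)D_M(x_3)\,dx .
\]
We have to show that the integral tends to $h(0)$. Let $\chi$ be a smooth function, supported in $|x|<\ell$ and equal to one on a small cube $[-b,b]^3$. The smooth function $\chi h$ contributes $h(0)$ in the limit. The difference $u-\chi h$ vanishes on $[-b,b]^3$. It is bounded, and its variation along segments parallel to the axes is uniformly bounded. We split the rest of $\Lambda$ into three sets, according to the first index $i$ with $|x_i|>b$. On the $i$-th set, integration by parts shows that the integral over $x_i$ is $\cO(1/M)$, uniformly in the other two variables. The remaining two integrations give a factor $\|D_M\|_1^2\le C(\log M)^2$. The contribution of $u-\chi h$ therefore tends to zero. This proves that the limit in \eqref{eq:eL} exists and that \eqref{eq:eh} holds. \qed

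\end{document}
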